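# The Longstaff–Schwartz algorithm for Lévy models: The exact critical number of paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many Monte Carlo paths are needed for worst-case mean square convergence of the Longstaff–Schwartz algorithm, in the variant of Glasserman and Yu, when the regressors are polynomials of degree at most $K$ in a Lévy process with jumps. For the Meixner, Gamma and Pascal processes we find the critical number up to a constant factor. Together with the Poisson case, this sharpens and corrects a theorem of Gerhold [*Ann. Appl. Probab.* **21** (2011) 589–608]. For general Lévy processes with an exponential moment we compute the logarithmic asymptotics of the critical number from the Lévy measure, under two regularity assumptions, neither of which can be dropped. The answer depends neither on the exercise dates nor on their number. Without the two assumptions, the critical number lies between $16^{(1-o(1))K}$ and $K^{(1+o(1))K}$.

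## 1. Introduction

The algorithm of Longstaff and Schwartz [10] prices a Bermudan option by backward induction. Each continuation value is replaced by a regression on basis functions, estimated from $N$ simulated paths. Clément, Lamberton and Protter [3] proved convergence for a fixed basis. Growing bases were treated by Stentoft [15], Egloff [4] and Zanger [16], among others, using boundedness or truncation.

For untruncated polynomials of degree $K$ the picture is different. Glasserman and Yu [9] showed that Brownian motion requires $(2+\sqrt{t_2/t_1})^{(2+o(1))K}$ paths for a regression between the dates $t_1<t_2$. Gerhold [7] studied the Meixner, Poisson, Gamma and Pascal processes. His Theorem 4 asserts convergence for $N\ge K^{(u+\varepsilon)K}$ and divergence for $N\le K^{(v-\varepsilon)K}$, where $(u,v)=(8,8)$, $(10,4)$, $(8,8)$ and $(11,7)$, respectively. We know of no later improvement for processes with jumps.

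In the present paper we first show that the correct values, for the same processes and bases, are
$$u=v=0,\qquad u=v=1,\qquad u=v=0,\qquad u=v=2 .$$
Thus far fewer paths suffice, and the divergence assertions of [7] are false. Our main result then removes the restriction to processes with explicit orthogonal martingale polynomials. For instance, suppose that the Lévy measure is nonlattice and that its two tails decay exponentially, at rates $\theta\le\theta'$. Then the critical number of paths is
$$\Bigl(1+2\cos\frac{\pi\theta}{2(\theta+\theta')}\Bigr)^{(4+o(1))K}.$$
This covers the variance Gamma, normal inverse Gaussian, CGMY and Kou models. Lighter tails, as in Merton's model, and lattice processes are covered as well.

Section 2 describes the problem, and Section 3 treats the four processes of [7]. Section 4 contains the general theorem. Its proof applies the Bernstein–Walsh argument of potential theory to the Laplace transform of a polynomial in a strip. (Bizeul and Klartag [1] use Laplace transforms in a strip for a different problem, polynomial approximation with the weight $e^{-|x|}$.) Section 5 gives bounds that need no regularity, and Section 6 deals with several periods.

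## 2. Polynomial regression and its critical rates

Let $X$ be a Lévy process with $X_0=0$ and Lévy measure $\nu\ne0$. The underlying may be $X$ or $S_0e^{X}$; in both cases we write payoffs and basis functions as functions of $X$. Interest rates are zero, the exercise dates are $0=t_0<\dots<t_m$, and the payoffs are $h_n(X_{t_n})$. The following is assumed throughout.

**Assumption A** (Integrability). $\mathbf E e^{\varepsilon|X_1|}<\infty$ for some $\varepsilon>0$.

We write $\mathbf Ee^{uX_t}=e^{t\Lambda(u)}$. The function $\Lambda$ is given by the Lévy–Khintchine formula and is holomorphic inside the strip of convergence ([12], Theorem 25.17). The letters $c,C$ denote positive constants that may change from line to line.

Let $\mathcal P_K$ be the space of real polynomials of degree at most $K$. Let $\psi_n=(\psi_{n0},\dots,\psi_{nK})^{\mathrm T}$ be a basis of it, with Gram matrix $\Psi_n=\mathbf E[\psi_n(X_{t_n})\psi_n(X_{t_n})^{\mathrm T}]$. The algorithm analyzed in [7, 9] starts from $\hat V_m=h_m$. For $n=m-1,\dots,1$ it draws $N$ fresh paths and sets
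$$\hat\beta_n=\Psi_n^{-1}\frac1N\sum_{i=1}^N\hat V_{n+1}(X^{(i)}_{t_{n+1}})\psi_n(X^{(i)}_{t_n}),\qquad \hat C_n=\hat\beta_n^{\mathrm T}\psi_n,\qquad \hat V_n=\max\{h_n,\hat C_n\}.$$

Until Section 6 we take $m=2$ and put $s=t_1$, $t=t_2$ and $\|f\|_p=(\mathbf E|f(X_s)|^p)^{1/p}$. Conditional expectation preserves the leading term of a polynomial. Hence for each $f\in\mathcal P_K$ there is a unique $f^*\in\mathcal P_K$ with $\mathbf E[f^*(X_t)\mid X_s]=f(X_s)$. As in [7], let $\psi_{2k}=\psi_{1k}^*$ and $h_2=\beta^{\mathrm T}\psi_2$. Then $\hat\beta=\hat\beta_1$ is unbiased, and
$$\sup_{|\beta|=1}\mathbf E|\hat\beta-\beta|^2=\frac{B_K-1}{N},\qquad B_K=\sup_{|\beta|=1}\mathbf E\bigl[h_2(X_t)^2\,|\Psi_1^{-1}\psi_1(X_s)|^2\bigr].\tag{2.1}$$
So $B_K$ is the critical number of paths.

The number $B_K$ depends on the scaling of the basis, although the function $\hat C_1$ does not. The intrinsic choice, made in [9] for Brownian motion, is a basis $p_0,\dots,p_K$ that is orthonormal for the law of $X_s$. We then write $A_K$ for $B_K$. With $\kappa=\sum_{k\le K}p_k^2$ and $h_2=f^*$,
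$$\sup_{\|f\|_2=1}\mathbf E\|\hat C_1-f\|_2^2=\frac{A_K-1}{N},\qquad A_K=\sup_{\|f\|_2=1}\mathbf E[f^*(X_t)^2\kappa(X_s)].\tag{2.2}$$
Here and below $f$ ranges over $\mathcal P_K$. The number $A_K$ is unchanged if $X$ is scaled, reflected, translated or given a drift.

If $\|f\|_2=1$, then $f^2\le\kappa$. The Jensen and Cauchy–Schwarz inequalities therefore give
$$\sup_{\|f\|_2=1}\|f\|_4^4\le A_K\le (K+1)\sup_{\|f\|_2=1}\mathbf Ef^*(X_t)^4.\tag{2.3}$$
By Cauchy–Schwarz again, for any event $E$,
$$A_K\ge\frac1{4\mathbf P(E)}\quad\text{if }\ \mathbf E[f(X_s)^2;E]\ge\tfrac12\|f\|_2^2\ \text{ for some }f\ne0.\tag{2.4}$$

Table 1 collects consequences of Theorems 1 and 3.

**Table 1.** *Asymptotically highest degree $K$ for $N$ paths, for the error (2.2)*

| Process | Critical degree |
|---|---|
| Nonlattice, exponential tail rates $\theta\le\theta'$ | $\log N\big/\bigl(4\log(1+2\cos\frac{\pi\theta}{2(\theta+\theta')})\bigr)$ |
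| Meixner, $0<\zeta\le\pi/2$ | $\log N\big/\bigl(4\log(1+2\cos\frac\zeta2)\bigr)$ |
| Gamma, inverse Gaussian | $\log N/\log 81$ |
| Merton jump diffusion | $\log N\big/\bigl(4\log(1+\sqrt2)\bigr)$ |
| Pascal | $\log N\big/\bigl(4\log(1+q^{1/4}+q^{-1/4})\bigr)$ |
| Poisson | $\log N/\log\log N$ |
| Difference of independent Poisson processes | $2\log N/\log\log N$ |

## 3. Lévy–Meixner systems

Table 2 lists the four systems of Schoutens and Teugels [13] that have jumps. They are described by generating functions $g_t(z,x)=\sum_k g_{t,k}(x)z^k$, and in each case $g_t(z,X_t)$ is an exponential martingale with mean one.

The bases of [7] are the polynomials $P_k(x;t_n,\zeta)$, $L_k^{(t_n-1)}(x)$, $(t_n)_kM_k(x;t_n,q)$ and $t_n^kC_k(x,t_n)$. They equal $(-1)^kc_kg_{t_n,k}(x)$. Reflection exchanges $\zeta$ and $\pi-\zeta$, so we may assume $0<\zeta\le\pi/2$.

**Table 2.** *Lévy–Meixner systems*

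| Process | $\mathbf Ee^{uX_1}$ | $g_t(z,x)$ | $c_k$ | $\gamma$ | $\sigma_t$ |
|---|---|---|---|---|---|
| Meixner | $\frac{\sin^2\zeta}{\sin^2(\zeta+u/2)}$ | $(1+e^{i\zeta}z)^{-t+ix}(1+e^{-i\zeta}z)^{-t-ix}$ | $1$ | $2\cos\zeta$ | $2t$ |
| Gamma | $\frac1{1-u}$ | $(1+z)^{-t}e^{xz/(1+z)}$ | $1$ | $2$ | $t$ |
| Pascal | $\frac{1-q}{1-qe^u}$ | $(1+z/\sqrt q)^x(1+\sqrt q\,z)^{-x-t}$ | $k!\,q^{-k/2}$ | $q^{1/2}+q^{-1/2}$ | $t$ |
| Poisson | $e^{e^u-1}$ | $e^{-tz}(1+z)^x$ | $k!$ | | |

**Theorem 1.** *For the Meixner, Gamma and Pascal processes,*
$$A_K\asymp K^{-\sigma_s-1/2}\lambda^K,\qquad \lambda=(1+\sqrt{2+\gamma})^4 .$$
*For the Poisson process, $A_K=K!\,s^{-K}e^{O(K^{3/4})}$. With the bases of [7],*
$$B_K\asymp A_K\ \text{ (Meixner, Gamma)},\qquad B_K=K^Ke^{O(K)}\ \text{ (Poisson)},\qquad B_K=K^{2K}e^{O(K)}\ \text{ (Pascal)}.$$

For the Gamma process, say, the error (2.1) tends to zero if and only if $NK^{t_1+1/2}81^{-K}\to\infty$. In all four cases $N=K^{3K}$ paths suffice, contrary to [7], Theorem 4. The discrepancy comes from the normalization of the linearization coefficients in [7], Section 5.1. In the Poisson case, for example, comparing leading coefficients shows that $\psi_{n,2k}$ has coefficient $1$ in $\psi_{nk}^2$. The formula used there gives $t_n^{2k}(2k)!$.

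We derive the coefficients afresh. The generating function method is classical; see [5, 17], and see [8] for related asymptotics of Laguerre integrals. In the first three cases put
$$\phi_t(y)=(1-y)^{-\sigma_t},\qquad z\oplus w=\frac{z+w+\gamma zw}{1-zw}.$$
In the Poisson case put $\phi_t(y)=e^{ty}$ and $z\oplus w=z+w+zw$. Then
$$g_t(z,x)g_t(w,x)=\phi_t(zw)\,g_t(z\oplus w,x).\tag{3.1}$$
This is immediate in the Poisson case. In the other cases, write $\gamma=\alpha+1/\alpha$ and use
$$1+\alpha(z\oplus w)=\frac{(1+\alpha z)(1+\alpha w)}{1-zw}.$$
For $\gamma=2$, use also that $z\mapsto z/(1+z)$ turns $\oplus$ into addition.

Taking expectations in (3.1) shows that the $g_{s,k}(X_s)$ are orthogonal, with squared norms $n_k=[y^k]\phi_s(y)$. Thus $n_k\asymp(k+1)^{\sigma_s-1}$ in the first three cases, and $n_k=s^k/k!$ in the last. Comparing coefficients in (3.1) gives
$$g_{t,k}^2=\sum_{i\le2k}d_{ki}(t)g_{t,i},\qquad d_{ki}(t)=[z^kw^k]\,\phi_t(zw)(z\oplus w)^i .$$
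These coefficients are nonnegative and nondecreasing in $t$. By the martingale property,
$$\mu_{jk}:=\mathbf E[g_{t,j}(X_t)^2g_{s,k}(X_s)^2]=\sum_in_id_{ji}(t)d_{ki}(s).$$
With $D_k(t)=\sum_in_id_{ki}(t)^2$ we obtain
$$\mu_{kk}\ge D_k(s),\qquad \mu_{jk}\le\sqrt{D_j(t)D_k(t)}.\tag{3.2}$$
Since $\Psi_1$ is diagonal, (2.1) gives
$$\max_{j,k\le K}\frac{c_j^2\mu_{jk}}{c_k^2n_k^2}\le B_K\le\sum_{j,k\le K}\frac{c_j^2\mu_{jk}}{c_k^2n_k^2}.\tag{3.3}$$
The same holds for $A_K$, with $n_k^{-1/2}$ in place of $c_k$.

**Lemma 2.** *In the Meixner, Gamma and Pascal cases, $D_k(t)\asymp k^{\sigma_s-5/2}\lambda^k$ for each fixed $t\ge s$.*

*Proof.* The number $\rho=\lambda^{-1/4}$ solves $\rho\oplus\rho=1$. So $(\rho z)\oplus(\rho w)$ generates a probability law on $\mathbb N_0^2$. This law has an exponential moment, a mean of the form $(\tau,\tau)$ and a nonsingular covariance matrix. Let $W_i$ be a random walk with this step law, and with initial law generated by $\phi_t(\rho^2zw)/\phi_t(\rho^2)$. Then
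$$d_{ki}(t)=\phi_t(\rho^2)\rho^{-2k}\pi_{ki},\qquad\pi_{ki}=\mathbf P(W_i=(k,k)).$$

The differences of the possible steps generate $\mathbb Z^2$ if $\gamma>0$, and the points with even coordinate sum if $\gamma=0$. By the local central limit theorem ([14], Section 7), $\pi_{ki}\ge c/k$ for even $i$ with $|k-\tau i|\le\sqrt k$. This proves the lower bound.

For the upper bound, split $W_i$ into two independent halves. By the same theorem, the atoms of each half are at most $C/(1+i)$. If $W_i=(k,k)$, then one half deviates from its mean by at least $\frac12|(k,k)-\mathbf EW_i|$. Apply Chebyshev's inequality to that half and the atom bound to the other. Together with the atom bound for $W_i$ itself, this yields
$$\pi_{ki}\le \frac C{1+i+(k-\tau i)^2}.$$
Hence the sum of $n_i\pi_{ki}^2$ over $k/(2\tau)\le i\le2k$ is $O(k^{\sigma_s-1}k^{-3/2})$. For $i<k/(2\tau)$, Chernoff's bound shows that $\pi_{ki}$ is exponentially small in $k$. ∎

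*Proof of Theorem 1.* In the first three cases, (3.2), (3.3) and Lemma 2 give $A_K\asymp D_K(s)/n_K^2$, which is the claim. They give the same order for $B_K$ when $c_k=1$. In the Pascal case each term in (3.3) is at most $K!^2e^{O(K)}$, and the term $(j,k)=(K,0)$ has this size.

In the Poisson case $d_{kk}(s)\ge1$, so $D_k(s)\ge n_k$. Moreover, $D_k(t)$ is the coefficient of $(z_1z_2z_3z_4)^k$ in
$$\exp\bigl(tz_1z_2+tz_3z_4+s(z_1\oplus z_2)(z_3\oplus z_4)\bigr).$$
All coefficients are nonnegative. Setting every $z_i=(k/s)^{1/4}$ therefore gives $D_k(t)\le n_ke^{O(k^{3/4})}$, and the claim on $A_K$ follows.

For $B_K$, the terms in (3.3) are $j!^2s^{-2k}\mu_{jk}$. The term $(K,0)$ equals $K!\,t^K$. Setting $z=w=1$ gives $d_{ki}(s)\le e^s3^i$. Therefore
$$\mu_{jk}\le e^s[z^jw^j]\exp\bigl(tzw+3s(z\oplus w)\bigr)\le C^{j+1}/j!,$$
where we set $z=w=\sqrt j$ in the last step. Thus $B_K=K!\,e^{O(K)}$. ∎

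## 4. General Lévy models: The single-period problem

### 4.1. Main result and first steps of the proof

We call $X$ *lattice* if it has no Gaussian part and $\nu$ is carried by $d\mathbb Z$ for some $d>0$. In that case we remove the drift, scale the largest such $d$ to $1$, and put $\mathbb S=\mathbb Z$. Otherwise we put $\mathbb S=\mathbb R$. Integrals over $\mathbb S$ refer to counting measure or Lebesgue measure, respectively.

Let $\bar\nu_\pm(r)=\min\{1,\nu(\{y:\pm y>r\})\}$. For large $x$ define the *tail rates*
$$\theta_\pm(x)=\inf_{r>0}\frac1r\log\frac{x}{\bar\nu_\pm(r)}.\tag{4.1}$$
A tail rate is infinite if there are no jumps of that sign. Otherwise $\theta_\pm(x)$ is nondecreasing and $\theta_\pm(x)/\log x$ is nonincreasing. Together with Assumption A, this gives
$$c\le\theta_\pm(x)\le C\log x,\qquad \theta_\pm(x')\sim\theta_\pm(x)\ \text{ if }\log x'\sim\log x.\tag{4.2}$$
The inequality $\theta_\pm(x)\ge u$ means that $\bar\nu_\pm(r)\le xe^{-ur}$ for all $r$. Hence $\theta_\pm(\infty)=\sup\{u:\Lambda(\pm u)<\infty\}$.

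For the standard Poisson process, $\theta_+(x)=\log x$. For normal jumps of variance $v$, $\theta_\pm(x)\sim\sqrt{2v^{-1}\log x}$.

**Assumption B** (No large gaps). For each sign with jumps, restricting the infimum in (4.1) to $r\le x$ changes it only by a factor $1+o(1)$ as $x\to\infty$.

This holds if $-r^{-1}\log\bar\nu_\pm(r)$ is asymptotically equivalent to a nondecreasing function, as one sees by comparing $r>x$ with $r=x$. In particular it holds if this quantity converges. It also holds if $-\log\bar\nu_\pm(r)/(r\log r)\to\infty$, in particular for bounded jumps.

**Assumption C** (Local structure). At least one of the following holds:

(i) $X$ is lattice;

(ii) $\Lambda(u)=\infty$ for some real $u$;

(iii) the law of $X_t$ has a nonzero absolutely continuous part for every $t>0$.

For $0<\theta\le\theta'\le\infty$ with $\theta<\infty$, put
$$L(\theta,\theta')=4\int_{\mathbb S}\frac{\sinh(\theta\xi/4)\,\sinh(\theta'\xi/2)}{\xi\,\sinh((\theta+\theta')\xi/2)}\,d\xi.\tag{4.3}$$
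The integrand is defined by continuity at $\xi=0$ and at $\theta'=\infty$. We shall see in Section 4.2 that
$$L(\theta,\theta')=4\log\Bigl(1+2\cos\frac{\pi\theta}{2(\theta+\theta')}\Bigr)\quad\text{if }\mathbb S=\mathbb R,\tag{4.4}$$
and that $L$ is at least this large if $\mathbb S=\mathbb Z$.

**Theorem 3.** *Suppose that Assumptions A–C hold. Let $\theta_K\le\theta_K'$ be the numbers $\theta_\pm(K)$ in increasing order, and put $L_K=L(\theta_K,\theta'_K)$. Then, for all $0<t_1<t_2$,*
$$\log A_K\sim KL_K .$$
*Hence, for every $\varepsilon>0$, the error (2.2) tends to $0$ as $K\to\infty$ if $\log N\ge(1+\varepsilon)KL_K$. It tends to $\infty$ if $\log N\le(1-\varepsilon)KL_K$.*

For the Meixner, Gamma and Pascal processes, $(\theta_K,\theta'_K)$ tends to $(2\zeta,2\pi-2\zeta)$, $(1,\infty)$ and $(-\log q,\infty)$, respectively. This recovers the constants $\lambda$ of Theorem 1 by an independent argument.

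We begin with two tail estimates. They apply to $-X$ as well.

**Lemma 4.** (a) *Fix $0<\varepsilon<1$ and $C>0$. As $x\to\infty$, we have $\Lambda(u)\le o(x)$ uniformly for $0\le u\le\min\{(1-\varepsilon)\theta_+(x),\,C\log x\}$.*

(b) *Suppose that $X$ has positive jumps and that Assumption B holds. For fixed $w>0$,*
$$\mathbf P(|X_s-x|\le w)\ge e^{-(1+o(1))x\theta_+(x)},\qquad x\to\infty,\ x\in\mathbb S .$$
*Under C(i) or C(iii), this also holds with $w=1/x$.*

*Proof.* Write $\theta=\theta_+(x)$.

(a) For $u\ge0$ and small $\eta>0$, the Lévy–Khintchine formula gives
$$\Lambda(u)\le C_\eta(1+u^2e^{\eta u})+\int_{y>\eta}e^{uy}\nu(dy).$$
Choose $\eta$ so that $e^{\eta u}\le\sqrt x$ in the given range. If there are no positive jumps, we are done. Otherwise, for $y\ge\eta$,
$$\nu(y,\infty)\le C_\eta\min\{1,xe^{-\theta y}\}\le C_\eta(xe^{-\theta y})^{1-\varepsilon/2}.$$
Integration by parts bounds the integral by $O(x^{1-\varepsilon/2})$.

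(b) Using (4.2), fix $0<\eta<\eta'$ such that $\nu(\eta,\eta']>0$ and $\eta\le(\log x)/(2\theta)$ for all large $x$. Write $X_s=U+Z_1+Z_2$ with independent summands, where $Z_1$ and $Z_2$ are compound Poisson with Lévy measure $\frac s3\nu|_{(\eta,\infty)}$. We use the three summands on three scales.

*Bounded distances.* We claim that there is $R\ge1$ such that
$$\mathbf P(|U-y|\le w/2)\ge c/x\qquad\text{for }y\in[R,R+\eta']\cap\mathbb S.\tag{4.5}$$
The support of $U$ is stable under adding points of $\operatorname{supp}\nu$. In the lattice case it therefore contains all large integers. In the nonlattice case it meets every sufficiently distant interval of given length on the positive axis ([6], Section V.4a; with a Gaussian part the support is $\mathbb R$). By compactness, (4.5) follows for fixed $w$ and in the lattice case.

Under C(iii), split off two independent copies of $X_{s/12}$ from $U$. A convolution of bounded densities is continuous, so the law of their sum dominates a multiple of Lebesgue measure on some interval. The remaining summand has the support property just stated. Hence, for large $R$, the law of $U$ dominates a multiple of Lebesgue measure on $[R-1,R+\eta'+1]$. This gives (4.5) with $w=1/x$.

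*Intermediate distances.* Some interval $I\subset(\eta,\eta']$ of length at most $x^{-3}$ has $\nu(I)\ge cx^{-3}$. Pick $z\in I\cap\operatorname{supp}\nu$. For $y\in[R,x]\cap\mathbb S$ put $n=\lfloor(y-R)/z\rfloor$. With probability at least $c(cx^{-3})^n/n!$, the variable $Z_1$ consists of exactly $n$ jumps, all in $I$. In that case $|Z_1-nz|\le w/2$. Applying (4.5) at the point $y-nz$ gives
$$\mathbf P(|U+Z_1-y|\le w)\ge e^{-Cy\log x},\qquad y\in[R,x]\cap\mathbb S.\tag{4.6}$$

*Large distances.* Fix $0<\varepsilon<1/4$. Assumption B at the point $x^{1-\varepsilon}$ yields $r\le x^{1-\varepsilon}$ with
$$\log\frac x{\bar\nu_+(r)}\le\frac1{1-\varepsilon}\log\frac{x^{1-\varepsilon}}{\bar\nu_+(r)}\le(1+2\varepsilon)r\theta .$$
In particular $r\theta\ge\frac12\log x$ and $r\ge\eta$. Also $\bar\nu_+(2r)\le xe^{-2r\theta}\le\frac12\bar\nu_+(r)$ for large $x$, so
$$\nu(r,2r]\ge\tfrac12xe^{-(1+2\varepsilon)r\theta}.$$
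Let $\bar r$ be the mean of $\nu$ conditioned on $(r,2r]$. Put $v=x^{1-\varepsilon/3}$ and $n=\lfloor(x-2v)/\bar r\rfloor$. Then $n\le x/r=o(x\theta)$. The probability that $Z_2$ consists of exactly $n$ jumps, all in $(r,2r]$, is at least
$$c\,\frac{(s\,\nu(r,2r]/3)^n}{n^n}\ge c\,(s\eta/6)^ne^{-(1+2\varepsilon)x\theta}=e^{-(1+2\varepsilon+o(1))x\theta}.$$
Given this event, $Z_2$ has mean $x-2v+O(r)$ and variance at most $nr^2\le x^{2-\varepsilon}=o(v^2)$. So $x-Z_2\in[v,3v]$ with conditional probability at least $1/2$. By (4.6), covering this remainder costs only a factor $e^{-o(x)}$. Let $\varepsilon\to0$. ∎

To prove Theorem 3 we may pass to subsequences and reflect $X$. We thus assume that $\theta_K=\theta_+(K)$ and that $\theta'_K/\theta_K$ converges in $[1,\infty]$. The lattice case with $\theta_K\to\infty$ is postponed to Section 4.4.

In all other cases put $Y=\ell X$, where $\ell=\theta_K$ if $\mathbb S=\mathbb R$ and $\ell=1$ if $\mathbb S=\mathbb Z$. From now on, norms and $f^*$ refer to $Y$. We have
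$$\theta_K/\ell\to\theta\in(0,\infty),\qquad\theta'_K/\ell\to\theta'\in[\theta,\infty].$$
The function $L$ is continuous, and it is scale invariant if $\mathbb S=\mathbb R$. So we must show that $K^{-1}\log A_K\to L(\theta,\theta')$.

Put $\Lambda_K(u)=\Lambda(\ell u)$. Then
$$\operatorname{Re}\Lambda_K(u)=o(K)\quad\text{locally uniformly in }-\theta'<\operatorname{Re}u<\theta.\tag{4.7}$$
Indeed, $\operatorname{Re}\Lambda_K(u)\le\Lambda_K(\operatorname{Re}u)\le o(K)$ by Lemma 4(a). The function $\operatorname{Re}\Lambda_K$ is harmonic and vanishes at $0$, so Harnack's inequality gives the lower bound.

If $\mathbb S=\mathbb R$, then Lemma 4(b) and (4.2) give, for fixed $0<\delta<R$,
$$\mathbf P(|Y_s-y|\le\delta)\ge e^{-\theta y-o(K)}\quad\text{uniformly for }\delta K\le y\le RK.\tag{4.8}$$
This is where Assumption C enters: either $\ell$ is bounded, or we may use $w=1/x\le\delta/\ell$ at $x=y/\ell$. If $\mathbb S=\mathbb Z$, we get
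$$\mathbf P(Y_s=y)\ge c_\varepsilon e^{-(\theta+\varepsilon)y},\qquad y=0,1,2,\dots\tag{4.9}$$
If there are no negative jumps, finitely many $y\ge0$ might lie outside the support. In that case we first subtract a fixed integer from the process $Y$, which changes its exponential moments only by constant factors. If $\theta'<\infty$, the estimates (4.8) and (4.9) also hold for $-Y$, with $\theta'$ in place of $\theta$.

### 4.2. Laplace transforms and Green functions

For $f\in\mathcal P_K$ and $\operatorname{Re}u>0$ let
$$F(u)=\int_{\mathbb S\cap[0,\infty)}f(y)e^{-uy}\,dy=f(-\partial_u)\chi(u).$$
Here $\chi(u)=1/u$ if $\mathbb S=\mathbb R$, and $\chi(u)=1/(1-e^{-u})$ if $\mathbb S=\mathbb Z$. Thus $F$ is meromorphic, with poles of order at most $K+1$ at the poles of $\chi$. It is bounded away from these poles. Moreover,
$$F(u)=-\int_{\mathbb S\cap(-\infty,0)}f(y)e^{-uy}dy\quad(\operatorname{Re}u<0),\qquad f(y)=\operatorname*{Res}_{u=0}e^{uy}F(u).$$
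The second formula implies
$$f^*(y)=\operatorname*{Res}_{u=0}e^{uy-(t-s)\Lambda_K(u)}F(u).\tag{4.10}$$

**Lemma 5.** *Let $p\ge1$ and $a>\theta/p$. Uniformly in $f\in\mathcal P_K$,*
$$\sup_{\operatorname{Re}u=a}|F(u)|\le e^{o(K)}\|f\|_p .$$
*The same holds on the line $\operatorname{Re}u=-b$ if $\theta'/p<b<\infty$.*

*Proof.* The two lines are treated alike, so we consider the first. Let $\|f\|_p=1$. If $\mathbb S=\mathbb Z$, use $|f(y)|\le\mathbf P(Y_s=y)^{-1/p}$ and (4.9).

If $\mathbb S=\mathbb R$, we use Remez's inequality ([2], Theorem 5.1.1) in the following form. If $|f|\le M$ on an interval $I$, apart from a subset of relative measure at most $r<1$, then
$$\max_I|f|\le M\Bigl(\frac{1+\sqrt r}{1-\sqrt r}\Bigr)^K.$$
Fix $\varepsilon,\delta\in(0,1)$ and $R\ge1$. For $0\le y\le RK$ put
$$I=[y,y+\varepsilon K],\qquad M=\exp\bigl(\theta(y+\varepsilon K)/p+\varepsilon K\bigr).$$
By (4.8), for large $K$ the set $\{|f|>M\}$ contains no subinterval of $I\cap[\delta K,\infty)$ of length greater than $2\delta$. This set has at most $K+1$ components, so its relative measure in $I$ is at most $5\delta/\varepsilon$. For small enough $\delta$, Remez's inequality gives
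$$|f(y)|\le e^{\theta y/p+(\theta+2)\varepsilon K},\qquad0\le y\le RK.$$
For $y>RK$, Chebyshev's bound on the growth of polynomials outside an interval gives
$$|f(y)|\le(4y/K)^K\max_{[0,K]}|f|\le(4e^{2\theta+2}y/K)^K\le e^{\theta y/p},$$
provided that $R$ was chosen large. Integrate against $e^{-ay}$ and let $\varepsilon\to0$. ∎

For $0<a<\infty$ and $0<b\le\infty$, the Green function of the strip $\Omega=\{-b<\operatorname{Re}u<a\}$ with pole at $0$ is
$$G^0(u)=\log\left|\frac{\sin\bigl(\pi(2a-u)/(2a+2b)\bigr)}{\sin\bigl(\pi u/(2a+2b)\bigr)}\right|.$$
For $b=\infty$ this is read as $\log|(2a-u)/u|$. Put $G=G^0$ if $\mathbb S=\mathbb R$, and $G(u)=\sum_{n\in\mathbb Z}G^0(u+2\pi in)$ if $\mathbb S=\mathbb Z$. Then $G$ is nonnegative, vanishes on $\partial\Omega$, and is harmonic apart from logarithmic poles at the poles of $\chi$.

Solving $-\Delta G=2\pi\delta_0$ by Fourier transform, or Fourier series, in the vertical variable gives
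$$G(x+iy)=\int_{\mathbb S}\frac{\sinh(b\xi)\sinh((a-x)\xi)}{\xi\sinh((a+b)\xi)}e^{i\xi y}d\xi,\qquad0<x<a.\tag{4.11}$$
For $b<\infty$ and $-b<x<0$, exchange $a$ and $b$ and replace $x$ by $|x|$. For $\mathbb S=\mathbb Z$ and $b=\infty$ we have the closed form $G(u)=\log|(e^a-e^{u-a})/(e^u-1)|$. We record four consequences.

1. On a vertical line $\operatorname{Re}u=x\neq0$, the function $G$ is largest at $u=x$. The value $G(x)$ is continuous in $(a,b,x)$, also at $b=\infty$.
2. For $(a,b)=(\theta/2,\theta'/2)$ we have $4G(\theta/4)=L(\theta,\theta')$. Since $\sin3\varphi/\sin\varphi=1+2\cos2\varphi$ and $G\ge G^0$, this proves (4.4) and the remark following it.
3. If $a\le b<\infty$, then $G(-b/2)\le G(a/2)$. Indeed, the ratio of the two integrands is $\cosh(a\xi/2)/\cosh(b\xi/2)$.
4. If $b=\infty$ and $x\to-\infty$, then $G(x)\to0$ for $\mathbb S=\mathbb R$, and $G(x)\to a$ for $\mathbb S=\mathbb Z$.

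Given $x_-<0<x_+$ and $\varepsilon>0$, let $\Gamma(x_-,x_+)$ be the boundary of a rectangle around $0$ with vertical sides on $\operatorname{Re}u=x_\pm$. If $\mathbb S=\mathbb R$, we make it so tall that $G\le\varepsilon$ on the horizontal sides. If $\mathbb S=\mathbb Z$, we place these sides at $\operatorname{Im}u=\pm\pi$ and omit them. They cancel in all integrals below, since the integrands are $2\pi i$-periodic for $y\in\mathbb Z$.

### 4.3. Moment bounds by contour integration

*Lower bound.* Take $\theta/4<u_0<a<\theta/2$, a finite $b<\theta'/2$, and $0<\varepsilon<G(u_0)$. The strip $\Omega$ is simply connected and $G(\bar u)=G(u)$. So there is a meromorphic function $\Phi_0$, real on the real axis, with $|\Phi_0|=e^G$. It extends across $\partial\Omega$ by reflection.

Put $\Phi(u)=e^{\alpha u}\Phi_0(u)^K$, with $\alpha=0$ if $\mathbb S=\mathbb R$. If $\mathbb S=\mathbb Z$, then $\Phi_0(u+2\pi i)/\Phi_0(u)$ has modulus one and is therefore constant. In that case we choose $\alpha\in[0,1)$ to make $\Phi$ periodic. Define
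$$f(y)=\operatorname*{Res}_{u=0}e^{uy}\Phi(u)\in\mathcal P_K.$$
On $\Gamma=\Gamma(-b,a)$ we have $|\Phi|\le Ce^{\varepsilon K}$. Write the residue as an integral over $\Gamma$. Minkowski's inequality and (4.7) then give
$$\|f\|_2\le Ce^{\varepsilon K}\max_{u\in\Gamma}\bigl(\mathbf E|e^{uY_s}|^2\bigr)^{1/2}\le e^{\varepsilon K+o(K)}.$$
Integrating over a small circle instead, we see that the transform of $f$ satisfies $F(u_0)=\operatorname{Res}_{u=0}\Phi(u)\chi(u_0-u)$. By the residue theorem,
$$F(u_0)-\Phi(u_0)=\frac1{2\pi i}\int_\Gamma\Phi(u)\chi(u_0-u)\,du=O(e^{\varepsilon K}).$$
Lemma 5 with $p=4$ now yields $\|f\|_4\ge e^{KG(u_0)-o(K)}$. By (2.3),
$$\liminf K^{-1}\log A_K\ge4G(u_0)-4\varepsilon.$$
As $(\varepsilon,u_0,a,b)\to(0,\theta/4,\theta/2,\theta'/2)$, the right-hand side tends to $L(\theta,\theta')$.

*Upper bound.* Now take $a>\theta/2$ and $b>\theta'/2$, with $b=\infty$ if and only if $\theta'=\infty$. Let $\|f\|_2=1$. The function $\log|F|-(K+1)G$ extends to a subharmonic function on $\Omega$ that is bounded above. By Lemma 5 it is at most $o(K)$ on $\partial\Omega$. The maximum principle for such functions allows us to ignore the boundary point at infinity ([11], Theorem 3.6.9). Hence
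$$|F(u)|\le e^{(K+1)G(u)+o(K)},\qquad u\in\Omega.\tag{4.12}$$
Write (4.10) as an integral over $\Gamma(x_-,x_+)$ with $-\theta'/4<x_-<0<x_+<\theta/4$. By Minkowski's inequality, (4.7) and property 1,
$$\bigl(\mathbf Ef^*(Y_t)^4\bigr)^{1/4}\le\exp\bigl(K\max\{G(x_+),G(x_-),\varepsilon\}+o(K)\bigr).$$
Let $(\varepsilon,a,b,x_+,x_-)\to(0,\theta/2,\theta'/2,\theta/4,-\theta'/4)$. Properties 2–4 and (2.3) give
$$\limsup K^{-1}\log A_K\le L(\theta,\theta'),$$
except when $\mathbb S=\mathbb Z$ and $\theta'=\infty$.

### 4.4. Moment bounds in the remaining lattice cases

Here $Y$ is $X$ up to a fixed shift, and $X$ is compound Poisson with rate $|\nu|$. Inverting the transition operator on $\mathcal P_K$ gives
$$f^*(y)=e^{(t-s)|\nu|}\sum_{n\ge0}\frac{(s-t)^n}{n!}\int f(y+z)\,\nu^{*n}(dz),$$
so $|f^*(y)|\le C\,\mathbf E|f(y+X_{t-s})|$. Let $J$ be the number of jumps in $[0,s]$. Fix $\eta\in(0,1)$, put $p=4+\eta$, and let $\|f\|_2=1$. A change of intensity and Hölder's inequality give
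$$\mathbf Ef^*(Y_t)^4\le C\,\mathbf Ef(Y_{2t-s})^4\le C\,\mathbf E\Bigl[f(Y_s)^4\Bigl(\frac{2t-s}s\Bigr)^J\Bigr]\le C\|f\|_p^4\le C\|f\|_p^p.\tag{4.13}$$
Suppose that $|f(Y_s)|\le MW$ on an event $E$, where $M$ is a number and $W$ is a fixed random variable with all moments finite. Then Hölder's inequality also gives
$$\mathbf E[|f(Y_s)|^p;E]\le M^{2+2\eta}\,\mathbf E[|f(Y_s)|^{2-\eta}W^{2+2\eta}]\le CM^{2+2\eta}.\tag{4.14}$$

*The case $\theta<\infty=\theta'$.* Only the upper bound remains to be shown. By Fourier inversion and (4.12),
$$|f(y)|\le e^{xy+KG(x)+o(K)}$$
for integers $y\ge0$ if $0<x<a$, and for integers $y<0$ if $x<0$. Taking $0<x<\theta/p$, we get
$$\mathbf E[|f(Y_s)|^p;Y_s\ge0]\le e^{pKG(x)+o(K)}.$$
Next, by property 4, take $x<0$ with $G(x)\le a+\eta$. The variable $W=e^{xY_s}\mathbf 1_{\{Y_s<0\}}$ has all moments because $\theta'=\infty$. So (4.14) gives
$$\mathbf E[|f(Y_s)|^p;Y_s<0]\le e^{(2+2\eta)(a+\eta)K+o(K)}.$$
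The two rates can be made arbitrarily close to $L(\theta,\infty)$ and $\theta$, respectively. The term $\xi=0$ in (4.3) shows that $\theta\le L(\theta,\infty)$. Now (4.13) and (2.3) give the upper bound.

*The case $\theta_K\to\infty$.* Take $Y=X$. All exponential moments are finite. The term $\xi=0$ in (4.3) equals
$$\vartheta=(1/\theta_K+1/\theta'_K)^{-1}\to\infty,$$
and the other terms sum to $o(1)$. So we must show that $\log A_K\sim\vartheta K$. Put $k_+=K\vartheta/\theta_K$ and $k_-=K\vartheta/\theta'_K$, so that $k_++k_-=K$.

Let $j=-\lfloor k_-\rfloor$ if there are negative jumps, in which case every integer has positive probability. Otherwise let $j$ be a large fixed integer. By Lemma 4(b) and (4.2), each of the points $j,\dots,j+K$ has probability at least $e^{-(1+o(1))\vartheta K}$. Hence $|f|\le e^{(1+o(1))\vartheta K/2}$ at these points. Newton's formula
$$f(y)=\sum_{k\le K}\Delta^kf(j)\binom{y-j}k$$
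and the bound $|\binom nk|\le2^{|n|+k}$ give
$$|f(y)|\le C^K2^{|y|}e^{(1+o(1))\vartheta K/2},\qquad y\in\mathbb Z.$$
By (4.14) with $W=2^{|X_s|}$, (4.13) and (2.3), we get $\log A_K\le(1+\eta+o(1))\vartheta K$.

For the lower bound, fix a small $\varepsilon>0$. For large $K$ there is a nonzero $f\in\mathcal P_K$ that vanishes at all integers of
$$I=[-(1-2\varepsilon)k_--\varepsilon K,\ (1-2\varepsilon)k_+].$$
Apply Chernoff's bound and Lemma 4(a). Use the parameter $(1-\varepsilon)\theta_K$ for the right tail, and $\min\{(1-\varepsilon)\theta'_K,\theta_K/\varepsilon\}$ for the left tail. This gives
$$\mathbf P(X_s\notin I)\le e^{-(1-3\varepsilon)\vartheta K+o(K)}.$$
By (2.4), $\log A_K\ge(1-3\varepsilon-o(1))\vartheta K$. Since $\eta$ and $\varepsilon$ are arbitrary, Theorem 3 is proved. ∎

### 4.5. Side remark: The role of the assumptions

For a nonlattice process without negative jumps, the formula of Theorem 3 reads $A_K^{1/K}\to81$.

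**Proposition 6.** *If either Assumption B or Assumption C is omitted, then there is such a process that satisfies the other two assumptions and has $\limsup A_K^{1/K}=\infty$.*

*Proof.* First let $X$ be Brownian motion plus a compound Poisson process with $\nu=\sum_je^{-r_j}\delta_{r_j}$. Here $r_j=jK_j$, and the increasing integers $K_j$ are chosen inductively. Assumptions A and C hold. Let $E_j$ be the event that a jump of size at least $r_j$ occurs in $[0,s]$. Then $\mathbf P(E_j)\le Ce^{-r_j}$, and for $K=K_j$,
$$\mathbf E[X_s^{2K};E_j]\ge c\,r_j^{2K}e^{-r_j}=c\,(j^2e^{-j})^KK^{2K}.$$
On $E_j^c$, the variable $X_s$ agrees with the one built from the jump sizes $r_1,\dots,r_{j-1}$ only. That variable has all exponential moments, so its moment of order $2K$ is $(o(K))^{2K}$. For $K_j$ large enough, (2.4) therefore applies to $f(x)=x^K$ and gives $A_{K_j}\ge ce^{jK_j}$.

Second, let $X$ be compound Poisson with $\nu=\delta_1+\delta_\alpha$, where $1<\alpha<2$. Assumptions A and B hold. Each $A_K$ is a continuous function of finitely many moments, and hence of $\alpha$. For rational $\alpha$, the lattice case of Theorem 3 gives $A_K^{1/K}\to\infty$. So the sets $\bigcup_{K\ge j}\{\alpha:A_K>j^K\}$ are open and dense. By Baire's theorem their intersection contains an irrational $\alpha$. ∎

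## 5. Bounds without regularity assumptions

Glasserman and Yu conjectured that slow convergence extends beyond their two models; see [7], Section 7. The next result confirms this for every Lévy process with jumps and an exponential moment. It also shows that the Poisson process is the worst case.

**Theorem 7.** *Under Assumption A alone,*
$$16^{(1-o(1))K}\le A_K\le K^{(1+o(1))K}.$$

*Proof. Upper bound.* Center $X$, so that $\Lambda'(0)=0$, and put $v=\Lambda''(0)>0$. Let $\omega$ be the local inverse of $\Lambda'$ at $0$, and define
$$e^{\omega(z)x-t\Lambda(\omega(z))}=\sum_kQ_k(x,t)z^k .$$
The polynomial $Q_k(\cdot,t)$ has degree $k$, and $Q_k(X_t,t)$ is a martingale. Let $\xi_1,\dots,\xi_n$ be the increments of $X$ over $n$ equal parts of $[0,s]$. Since
$$\mathbf E[e^{uX_s-s\Lambda(u)}\xi_1\cdots\xi_n]=(s\Lambda'(u)/n)^n,$$
we have $\mathbf E[Q_k(X_s,s)\xi_1\cdots\xi_n]=(s/n)^n\delta_{kn}$. Also $\mathbf E(\xi_1\cdots\xi_n)^2=(vs/n)^n$.

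Let $f=\sum a_kQ_k(\cdot,s)$ with $\|f\|_2=1$. By Cauchy–Schwarz, $|a_0|\le1$ and $|a_n|\le(vn/s)^{n/2}$. Moreover $f^*=\sum a_kQ_k(\cdot,t)$. For each $\varepsilon>0$, Cauchy's estimate on a small circle now gives
$$\max\{f^*(x)^2,\kappa(x)\}\le Me^{\varepsilon|x|},\qquad M=(C_\varepsilon K)^K .$$
Fix $\eta\in(0,1)$. By Hölder's inequality and $\mathbf E\kappa(X_s)=K+1$,
$$A_K\le M^{1+\eta}\,\mathbf E\bigl[\kappa(X_s)^{1-\eta}e^{\varepsilon(|X_s|+|X_t|)}\bigr]\le M^{1+\eta}(K+1)\bigl(\mathbf Ee^{(\varepsilon/\eta)(|X_s|+|X_t|)}\bigr)^\eta .$$
The last factor is finite for small $\varepsilon$, and $\eta$ is arbitrary.

*Lower bound.* Write $|\cdot|_p$ for the $L^p$ norm of a random variable. By (2.3), applied to a multiple of $x^K$, it suffices to prove
$$|X_s|_{2n}\ge(2-o(1))|X_s|_n,\qquad n\to\infty.\tag{5.1}$$

First let $Z$ be compound Poisson, with $J$ jumps in $[0,s]$, and put $k=(1-\eta)n$. For $y,z$ of equal sign, $|y+z|^{2k}\ge4^k|yz|^k$. Applying this to two independent copies of $Z_s$, and then changing the intensity and using Hölder's inequality, we find
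$$\tfrac12\,4^k(\mathbf E|Z_s|^k)^2\le\mathbf E|Z_{2s}|^{2k}\le\mathbf E[|Z_s|^{2k}2^J]\le C_\eta|Z_s|_{2n}^{2k}.$$
Hence $|Z_s|_{2n}\ge(2-o(1))|Z_s|_k$. By interpolation,
$$|Z_s|_n\le|Z_s|_k^{\tau}\,|Z_s|_{2n}^{1-\tau},\qquad\tau=\frac{1-\eta}{1+\eta}.$$
Letting $\eta\to0$ proves (5.1) for $Z$.

In general write $X=U+Z$, where $Z$ collects the jumps of modulus greater than $\varepsilon$. For $u=(\log n)/(2\varepsilon)$,
$$\log\mathbf Ee^{u|U_s|}\le C_\varepsilon(1+u^2e^{\varepsilon u})=o(n).$$
Since $|y|^n\le(n/(eu))^ne^{u|y|}$, we get $|U_s|_n\le2\varepsilon n/\log n$ for large $n$.

On the other hand, fix a half-line that has positive $\nu$-mass and stays away from $0$. Requiring $j$ jumps in it shows that $\mathbf P(|X_s|\ge cj)\ge c^j/j!$ for large $j$. With $j=\lfloor n/\log n\rfloor$ this gives $|X_s|_n\ge cn/\log n$, where $c$ does not depend on $\varepsilon$. The triangle inequality now yields $|X_s|_{2n}\ge(2-C\varepsilon-o(1))|X_s|_n$, and (5.1) follows. ∎

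## 6. General Lévy models: The multi-period problem

In the multi-period bounds of [9], Theorem 3, and [7], Theorem 6, the logarithm of the sufficient number of paths grows linearly with the number of dates. We show that this loss does not occur.

Let $\|\cdot\|_{(n)}$ be the $L^2$ norm for the law of $X_{t_n}$. As in [9], we compare the algorithm with its noise-free version. In that version $V_m=h_m$ and $V_n=\max\{h_n,C_n\}$, where $C_n(X_{t_n})$ is the orthogonal projection of $V_{n+1}(X_{t_{n+1}})$ onto $\{f(X_{t_n}):f\in\mathcal P_K\}$.

Call the payoffs *admissible* if each $h_n$, $1\le n\le m$, satisfies one of the following:

- $\mathbf Eh_n(X_{t_n})^4\le1$;
- $|h_n|\le|f|$ for some $f\in\mathcal P_K$ with $\|f\|_{(n)}\le1$;
- $n=m$, $h_m\in\mathcal P_K$ and $\|C_{m-1}\|_{(m-1)}\le1$.

Up to a common factor, this includes all fixed payoffs with finite fourth moments. Let $A_{K,n}$ be the number (2.2) for the dates $t_n<t_{n+1}$, and put $A=\max_{1\le n<m}A_{K,n}$.

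**Theorem 8.** *Under Assumption A, admissible payoffs satisfy*
$$\mathbf E\|\hat C_n-C_n\|_{(n)}^2\le m\bigl((1+2A/N)^{m-n}-1\bigr),\qquad1\le n<m.$$
*Suppose that Assumptions B and C hold as well, and fix the dates and $\varepsilon>0$. Then the supremum of this error over $n$ and over admissible payoffs tends to $0$ as $K\to\infty$ if $\log N\ge(1+\varepsilon)KL_K$. It tends to $\infty$ if $\log N\le(1-\varepsilon)KL_K$.*

*Proof.* Let $\kappa_n$ be the variable $\kappa(X_s)$ for $s=t_n$. Conditional expectation is a contraction, so
$$\mathbf E[f(X_{t_{n+1}})^2\kappa_n]\le A\|f\|_{(n+1)}^2,\qquad f\in\mathcal P_K.\tag{6.1}$$
Taking $f=1$ shows that $K+1\le A$. Taking $f=p_k$ in (2.2) and using Jensen's inequality gives $\mathbf E\kappa_n^2\le(K+1)A\le A^2$. Hence
$$\mathbf E[h_{n+1}(X_{t_{n+1}})^2\kappa_n]\le A$$
for each of the three kinds of payoff. Since $V_n^2\le h_n^2+C_n^2$, backward induction gives $\|C_n\|_{(n)}^2\le m-n$.

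Let $e_n$ be the error in the statement. Then $e_{m-1}\le A/N$. For $n\le m-2$, condition on $\hat C_{n+1}$. The conditional mean of $\hat C_n$ is the projection of $\hat V_{n+1}(X_{t_{n+1}})$, and its distance from $C_n$ is at most $\|\hat C_{n+1}-C_{n+1}\|_{(n+1)}$. By (6.1), the conditional variance is at most
$$N^{-1}\mathbf E[\hat V_{n+1}(X_{t_{n+1}})^2\kappa_n\mid\hat C_{n+1}]\le\frac AN\bigl(1+\|\hat C_{n+1}\|^2_{(n+1)}\bigr).$$
Therefore
$$e_n\le e_{n+1}+\frac AN\bigl(1+2(m-n-1)+2e_{n+1}\bigr).$$
Thus $m+e_n\le(1+2A/N)(m+e_{n+1})$, which proves the bound.

By Theorem 3, $\log A_{K,n}\sim KL_K$ for every $n$. This gives convergence. Divergence follows because the supremum of $e_{m-1}$ is at least $(A_{K,m-1}-1)/N$. ∎

## 7. Conclusion

Under Assumptions A–C, a nonlattice Lévy model with jumps needs $\exp((1+o(1))KL_K)$ paths, where $(1+\sqrt2)^4\le e^{L_K}\le81$. The constant depends only on the ratio of the two tail rates of the Lévy measure. A diffusion component and the choice of exercise dates do not affect it. Within this class, superexponential growth occurs exactly for lattice processes with all exponential moments, such as the Poisson process.

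Without Assumptions B and C the formula can fail, and we have only the bounds of Theorem 7. The upper one is sharp; we do not claim that the constant $16$ is optimal. Like [7], Theorem 4, our results concern the worst-case mean square error of regression with the exact Gram matrix. Regression with the sample Gram matrix is not treated here.
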